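\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds in birational complexity zero]{Optimal bounds for log Calabi--Yau pairs of birational complexity zero}
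\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a log Calabi--Yau pair of index one and birational complexity zero.
Enwright, Figueroa, and Moraga proved that finitely many open subsets of tori cover $X\setminus B$ in codimension one, and that for surfaces the torus exceptional degree is at most $9$.
They conjectured that this degree is bounded in every dimension.
Firstly, we show that two open subsets always suffice.
Secondly, we prove that the optimal bound for surfaces is $5$, and that there is no bound in any dimension $n\geq 3$, even for log smooth pairs on toric varieties.
Thirdly, we disprove their affine boundedness conjecture in every dimension $n\geq 3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Toric pairs are the simplest log Calabi--Yau pairs.
They are detected by the {\em complexity}
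\[
c(X,B):=\dim X+\dim \Cl_\qq(X)-|B|,
\]
where $|B|$ denotes the sum of the coefficients of $B$~\cite{BMSZ18}.
The least complexity of a crepant birational model is the {\em birational complexity}.
By a theorem of Mauri and Moraga~\cite[Theorem 1.6]{MM24}, an $n$-dimensional log Calabi--Yau pair $(X,B)$ has index one and birational complexity zero exactly when there is a crepant birational map
\[
\phi\colon (\pp^n,\Sigma^n)\dashrightarrow (X,B),
\]
where $\Sigma^n$ is the sum of the coordinate hyperplanes.
Such pairs are also called {\em log rational}, and we call $\phi$ a {\em chart} of $(X,B)$.
A chart identifies an open subset of $\Gm^n$ with the open subset
$U_\phi:=\phi(\Gm^n\setminus \Ex(\phi))$ of $X\setminus B$.
Enwright, Figueroa, and Moraga~\cite{EFM24} studied how many charts are needed to cover $X\setminus B$, and how much of the torus a chart must discard.
In this article, we find the optimal bound for both problems in every dimension.

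\subsection{Divisorial coverings}
Open subsets {\em divisorially cover} a variety if the complement of their union has codimension at least two.
By~\cite[Theorem 1.2]{EFM24}, if $(X,B)$ is log rational, then finitely many affine open subsets of tori divisorially cover $X\setminus B$.
That proof adds one chart for each divisor missed by a first chart.
We show that one additional chart can take care of all these divisors.

\begin{theorem}\label{thm:two}
Let $(X,B)$ be a log rational pair of dimension $n$. The following statements hold:
\begin{enumerate}
\item for every chart $\phi_1$ there is a chart $\phi_2$ such that $U_{\phi_1}$ and $U_{\phi_2}$ divisorially cover $X\setminus B$;
\item two affine open subvarieties, each isomorphic to an open subset of $\Gm^n$, divisorially cover $X\setminus B$; and
\item one such subvariety suffices if and only if $(X,B)$ is toric.
\end{enumerate}
\end{theorem}

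\subsection{The torus exceptional degree}
For a chart $\phi$, let $\T(\phi)$ be the sum of the degrees of the $\phi$-exceptional prime divisors of $\pp^n$ that meet $\Gm^n$.
The {\em torus exceptional degree} $\T(X,B)$ is the minimum of $\T(\phi)$ over all charts.
Pairs with $\T(X,B)=0$ are said to be of {\em cluster type}.

For log rational surfaces, $\T(X,B)\leq 9$ by~\cite[Theorem 1.4]{EFM24}.
Later work has concentrated on the vanishing of $\T$; see the survey~\cite{Mor26}.
Moraga and Y\'a\~nez decided when it vanishes on Gorenstein del Pezzo surfaces of Picard rank one~\cite{MY24}, and Moraga and Z\'u\~niga gave a topological criterion for all klt surfaces~\cite[Theorem 1.1]{MZ26}.
We determine all the values of $\T$ in dimension two.

\begin{theorem}\label{thm:five}
Every log rational surface pair satisfies $\T(X,B)\leq 5$.
Moreover, each of the values $0,1,\dots,5$ is attained by a pair for which $X$ is a Gorenstein del Pezzo surface of Picard rank one.
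\end{theorem}

In~\cite[Conjecture 1.6]{EFM24}, it is predicted that $\T(X,B)\leq t_n$ for a constant $t_n$ depending only on the dimension.
The following theorem shows that this fails as soon as $n\geq 3$.

\begin{theorem}\label{thm:unbounded}
Let $n\geq 3$ and $e\geq 0$ be integers.
There is a log rational pair $(X,B)$ of dimension $n$ satisfying the following conditions:
\begin{enumerate}
\item $X$ is a smooth projective toric variety of Picard rank at most three;
\item $B$ has simple normal crossings, $X\setminus B$ is affine, and $c(X,B)=2$; and
\item $\T(X,B)>e$.
\end{enumerate}
\end{theorem}

Thus, the supremum of $\T$ over log rational pairs of dimension $n$ equals
\[
0\ \text{ if } n=1,\qquad 5\ \text{ if } n=2,\qquad \infty\ \text{ if } n\geq 3.
\]
The examples in Theorem~\ref{thm:unbounded} are minimal in two respects.
Log smooth log rational surfaces are of cluster type~\cite[Proposition 1.3]{GHK15a}, and so are log rational pairs of complexity at most one (see~\cite{ELY25} and~\cite[Theorem 1.1]{MY24}).

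One may also ask whether $X\setminus B$ can be divisorially covered using only charts of bounded degree~\cite[Question 6.4]{EFM24}.
Theorem~\ref{thm:unbounded} rules this out for $n\geq 3$, and Example~\ref{ex:covering} rules it out for $n=2$.

\subsection{Affine boundedness}
A family of projective varieties is {\em affinely bounded} if there is an affine morphism $\mathcal U\to T$ of schemes of finite type such that each member has a dense open subset isomorphic to a closed fiber $\mathcal U_t$.
The surfaces underlying log rational pairs are affinely bounded~\cite[Theorem 1.8]{EFM24}, and~\cite[Conjecture 1.9]{EFM24} predicts the same in each dimension.
Theorem~\ref{thm:unbounded} does not contradict this weaker conjecture, since its varieties are toric.
We disprove it with a different construction.

\begin{theorem}\label{thm:affine}
Let $n\geq 3$ and $N\geq 1$ be integers.
There is an $n$-dimensional log rational pair $(X,B)$ such that $X$ is a klt Fano hypersurface in a weighted projective space and $\Br(X^{\rm reg})$ contains $(\zz/2)^N$.
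Consequently, the $n$-dimensional klt Fano varieties underlying log rational pairs are not affinely bounded.
\end{theorem}

We do not know whether affine boundedness holds for smooth $X$ (see Question~\ref{q:smooth}).

\section{Preliminaries}

In this section, we describe charts by means of volume forms and prove two lemmas about bounded families.
The ground field $\kk$ is algebraically closed of characteristic zero, and log Calabi--Yau pairs are projective and log canonical.

\subsection{Charts}
Let $X$ be a normal projective variety, and let $\omega$ be a rational top form whose divisor is $-B$, with $B$ effective.
The log discrepancy of a prime divisor $E$ over $X$ is then
\[
a_E(X,B)=1+\ord_E(\omega).
\]
We call $E$ a {\em log canonical place} if this number is $0$, and a {\em canonical place} if it is $1$.
A chart is the same as a system of generators $(x_1,\dots,x_n)$ of $\kk(X)$ such that
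\[
\omega=c\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\quad\text{for some }c\in\kk^*.
\]
If such generators exist, then $(X,B)$ is automatically log canonical, hence log rational.
Its log canonical places are the toric valuations of the chart.

Monomial substitutions in ${\rm GL}_n(\zz)$ transform charts into charts.
So does multiplying one coordinate by a nonzero rational function of the others.
The latter operation is the usual {\em mutation}; compare~\cite{GHK15b}.

\begin{definition}
A prime divisor $E$ over $X$ is {\em visible} in a chart if its center on $\pp^n$ is a divisor meeting $\Gm^n$.
The degree of this divisor is the {\em degree} of $E$ in the chart.
\end{definition}

Visible divisors are canonical places.
A prime divisor of $X\setminus B$ meets $U_\phi$ if and only if it is visible in $\phi$.
The number $\T(\phi)$ is the total degree of the visible divisors that are exceptional over $X$.
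In particular, for crepant birational pairs,
\begin{equation}\label{eq:mono}
\T(X,B)\leq \T(X',B')\quad\text{if every prime divisor of $X'\setminus B'$ is a divisor on $X$.}
\end{equation}

\begin{lemma}\label{lem:visible}
A canonical place $E$ is visible in the chart $(x_1,\dots,x_n)$ if and only if $\ord_E(x_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
The orders vanish exactly when $E$ has a center on $\Gm^n$.
Since the torus is smooth, such a center has codimension at most $a_E(X,B)=1$.
\end{proof}

\subsection{Nodal pairs}
In this subsection, we recall the reduction to Mori fiber spaces used in the proof of~\cite[Theorem 1.4]{EFM24}.

\begin{definition}
A {\em nodal pair} is a log rational surface pair $(X,B)$ such that $X$ has Du Val singularities and $B\subset X^{\rm reg}$.
We write $\mu\colon Y\to X$ for the minimal resolution and $D:=\mu^*B$.
\end{definition}

The curve $D\in|-K_Y|$ is reduced with at worst nodes, and it is connected because $H^1(Y,K_Y)=0$.
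Its components are rational, being toric valuations of a chart.
By adjunction, $D$ is either an irreducible curve with one node or a cycle of smooth rational curves.
Blowing up a node of $B$ gives a nodal pair with the same torus exceptional degree.

\begin{lemma}\label{lem:reduction}
Let $(X,B)$ be a log rational surface pair.
There is a nodal pair $(X',B')$ with $\T(X,B)\leq\T(X',B')$ such that $X'$ either has a $\pp^1$-fibration over $\pp^1$ or is a del Pezzo surface of Picard rank one.
\end{lemma}

\begin{proof}
The log pull-back $D$ of $B$ to the minimal resolution $Y$ is effective.
An exceptional curve $C\not\subset D$ satisfies $0\leq K_Y\cdot C=-D\cdot C\leq 0$, so it is a $(-2)$-curve disjoint from $D$.
Contracting these curves gives a nodal pair $(X_0,B_0)$.
Run a $K_{X_0}$-MMP.
By~\eqref{eq:mono}, it suffices to check that each step contracts a curve to a smooth point, so that the pair stays nodal.

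On the minimal resolution, the fiber over the image point is connected and consists of one $(-1)$-curve and some $(-2)$-curves.
After contracting a $(-1)$-curve, all remaining curves of the fiber have $K\cdot C\leq 0$, and those which met the contracted curve have $K\cdot C<0$.
The latter are again $(-1)$-curves.
Hence the whole fiber contracts to a smooth point.
\end{proof}

\subsection{Boundedness}
In this subsection, we exhibit two invariants that are bounded in bounded families.
Given a nonconstant unit $w$ on a variety $V$, we put $F:=\kk(w)$ and write $V_{\bar F}$ for the geometric generic fiber of $w\colon V\to\Gm$.
In the next lemma, no bound is imposed on the degree of $w$.

\begin{lemma}\label{lem:inertia}
Given $n$ and $e$, there is a constant $c(n,e)$ with the following property.
Let $V=\pp^n\setminus(\Sigma^n\cup H)$, where $H$ is a hypersurface of degree at most $e$.
Let $w$ be a nonconstant unit on $V$ such that $V_{\bar F}$ is irreducible and rational.
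Then there is a set $S\subset\Gm$ of at most $c(n,e)$ points such that, for $b\in\Gm\setminus S$, the inertia subgroups of $\Gal(\bar F/F)$ at $b$ act trivially on
\[
\oo(V_{\bar F})^*/\bar F^*\qquad\text{and}\qquad \Pic(V_{\bar F})_\qq.
\]
\end{lemma}

\begin{proof}
By resolution of singularities and Noetherian induction on the space of hypersurfaces, we can write $V=P\setminus\Delta$, where $(P,\Delta)$ is a fiber of one of finitely many families of projective log smooth pairs.
After stratifying the bases, the spaces $H^0(P,\Omega^1_P(\log\Delta))$ are the fibers of vector bundles on them.
Thus, the zero loci of all the sections of all the sheaves $\Omega^1_P(\log\Delta)$ are fibers of one morphism between schemes of finite type.
Let $c(n,e)$ bound their number of irreducible components.

Let $Z\subset P$ be the zero locus of the section $dw/w$.
The residue of $dw/w$ along a component of $\Delta$ is the order of $w$ along it, so $Z$ is disjoint from the support of ${\rm div}(w)$.
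At a point where $w$ is a unit, this section vanishes exactly when the restriction of $w$ to the open stratum of $(P,\Delta)$ through that point is critical there.
Therefore, $w$ is constant on each irreducible component of $Z$, and $S:=w(Z)$ has at most $c(n,e)$ elements.

The zeros and poles of $w$ lie in $\Delta$.
Hence, a sequence of blow-ups of strata $(P',\Delta')\to(P,\Delta)$ turns $w$ into a morphism $P'\to\pp^1$; see~\cite{Gow05}.
Here $\Delta'$ is the reduced preimage of $\Delta$.
The bundle $\Omega^1_{P'}(\log\Delta')$ is the pull-back of $\Omega^1_P(\log\Delta)$, so the zeros of $dw/w$ on $P'$ lie over $S$.
It follows that $P'$ and all the components of $\Delta'$ are smooth and proper over $\Gm\setminus S$.

Let $b\in\Gm\setminus S$.
By smooth and proper base change, inertia at $b$ fixes every component of $\Delta'_{\bar F}$ and acts trivially on $H^2(P'_{\bar F},\qq_\ell(1))$.
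This space contains $\Pic(P'_{\bar F})_\qq$, since $P'_{\bar F}$ is rational.
Finally, $\oo(V_{\bar F})^*/\bar F^*$ embeds into the group of divisors supported on $\Delta'_{\bar F}$, and $\Pic(V_{\bar F})$ is a quotient of $\Pic(P'_{\bar F})$.
\end{proof}

We will use the purity theorem for Brauer groups: if $V$ is a smooth variety, then $\Br(V)$ is the subgroup of $\Br(\kk(V))$ of classes with trivial residue along every prime divisor of $V$~\cite[Chapter 3]{CTS21}.
The following lemma is an analogue of the bound for $\pi_1(X^{\rm reg})$ in~\cite[\S 2.4]{EFM24}.

\begin{lemma}\label{lem:brauer}
In an affinely bounded family of $n$-dimensional varieties, the order of $\Br(X^{\rm reg})[2]$ is bounded.
\end{lemma}

\begin{proof}
After stratifying $T$, we may assume that $\mathcal U\to T$ is flat.
Its smooth locus $f\colon\mathcal V\to T$ then has fibers $\mathcal U_t^{\rm reg}$.
If $\mathcal U_t$ is a dense open subset of $X$, then $\Br(X^{\rm reg})[2]$ embeds into $\Br(\mathcal V_t)[2]$, which is a quotient of $H^2(\mathcal V_t,\zz/2)$ by the Kummer sequence.
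This group is Poincar\'e dual to the stalk at $t$ of the constructible sheaf $R^{2n-2}f_!\,\zz/2$.
Hence its order is bounded.
\end{proof}

\section{Divisorial coverings}

In this section, we prove Theorem~\ref{thm:two}.
A mutation makes one divisor visible at the cost of another, as in~\cite[\S 3.1]{EFM24}.
We move the lost divisor in a one-parameter family, so that it avoids any given finite set of divisors.

\begin{proposition}\label{prop:all-visible}
Any finitely many canonical places of a log rational pair are visible in a common chart.
\end{proposition}

\begin{proof}
By induction, assume that $E_1,\dots,E_k$ are visible in the chart $(x_1,\dots,x_n)$, and let $E$ be a canonical place which is not visible.
By Lemma~\ref{lem:visible}, after a monomial substitution we have $\ord_E(x_1)=m>0$ and $\ord_E(x_j)=0$ for $j\geq 2$.
The center $Z$ of $E$ on $\af^1\times\Gm^{n-1}$ is strictly contained in $\{x_1=0\}$, because that divisor is a log canonical place.
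Let $x_1,z_2,\dots,z_c$ be regular parameters at the generic point of $Z$.
The divisor $\{x_1z_2\cdots z_c=0\}$ is log canonical there, so
\[
1=a_E(X,B)\geq \ord_E(z_2)+\dots+\ord_E(z_c).
\]
Hence $c=2$.
Thus $Z=\{x_1=f=0\}$ for an irreducible Laurent polynomial $f(x_2,\dots,x_n)$, and $\ord_E(f)=1$.
As $f$ is not a monomial, we may assume that two different powers of $x_2$ appear in it.

For $\lambda\in\kk$, set
\[
y_\lambda:=x_2(1+\lambda x_1)\qquad\text{and}\qquad f_\lambda:=f(y_\lambda,x_3,\dots,x_n).
\]
The substitution $x_2\mapsto y_\lambda$ is a local isomorphism along $\{x_1=0\}$ and restricts to the identity on this divisor.
So $x_1,f_\lambda$ are again regular parameters at the generic point of $Z$, and the inequality above gives $\ord_E(f_\lambda)=1$.
By Lemma~\ref{lem:visible}, $E$ is visible in the chart
\begin{equation}\label{eq:newchart}
(x_1/f_\lambda^{m},\ y_\lambda,\ x_3,\dots,x_n).
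\end{equation}

Fix $i$, and let $\bar x_j\in\kk(E_i)^*$ be the restriction of $x_j$.
The Laurent polynomial $f(T,\bar x_3,\dots,\bar x_n)$ in the variable $T$ is nonzero.
Otherwise, the equation of $E_i$ would divide all the coefficients of $f$ with respect to $x_2$, contradicting the irreducibility of $f$.
The elements $\bar x_2(1+\lambda\bar x_1)$ are pairwise distinct as $\lambda$ varies.
Therefore, $y_\lambda$ and $f_\lambda$ have order zero along $E_i$ for all but finitely many $\lambda$.
For general $\lambda$, all of $E,E_1,\dots,E_k$ are visible in~\eqref{eq:newchart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose a dense affine open subset $U_1\subset U_{\phi_1}$.
Only finitely many prime divisors of $X\setminus B$ miss $U_1$.
By Proposition~\ref{prop:all-visible}, they are all visible in a chart $\phi_2$.
Since $U_{\phi_2}$ is quasi-projective, it has an affine open subset $U_2$ containing their generic points.
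This proves (1) and (2).

If $(X,B)$ is toric, then $X\setminus B$ is a torus.
Conversely, suppose that one open subset of $\Gm^n$ divisorially covers $X\setminus B$.
Then $\Cl(X\setminus B)=0$, so the components of $B$ generate $\Cl(X)$.
The divisors of the torus coordinates give $n$ independent relations among them.
Thus $c(X,B)\leq 0$, and $(X,B)$ is toric by~\cite[Theorem 1.2]{BMSZ18}.
\end{proof}

\section{Torus exceptional degree}

In this section, we prove Theorems~\ref{thm:five} and~\ref{thm:unbounded}.
We first treat the two outcomes of Lemma~\ref{lem:reduction}, and then we pass to higher dimensions.

\subsection{Ruled surfaces}
In the following proposition, the case of two sections is known (compare~\cite[Lemma 3.1]{MZ26}).
In the case of a bisection, the reduction to a conic and a line follows~\cite[\S 4.2]{EFM24}, where it leads to the bound $4$.

\begin{proposition}\label{prop:ruled}
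Let $(X,B)$ be a nodal pair with a $\pp^1$-fibration $X\to\pp^1$. Then $\T(X,B)\leq 3$.
\end{proposition}

\begin{proof}
After blowing up a node, we may assume that $D$ is a cycle of smooth rational curves.
Its horizontal part consists of two sections or of one bisection.
We will use that horizontal curves, and curves of $Y$ which meet $D$, are not exceptional over $X$.

Assume that there are two sections $S_0$ and $S_\infty$.
Choose a coordinate $u$ on the generic fiber with divisor $S_0-S_\infty$.
Then $\omega=\eta\wedge du/u$ for a rational form $\eta$ on the base.
Up to sign, $\eta$ is the residue of $\omega$ along $S_0$, whose only poles are simple poles at the two nodes of $D$ on $S_0$.
So we may assume that $\eta=dt/t$.
For $c\in\Gm$, let $E_c\subset Y$ be the component of the fiber $\{t=c\}$ which meets $S_0$.
It has multiplicity one in the fiber and is not contained in $D$.
Replace $u$ with $u\prod_c(t-c)^{-\ord_{E_c}(u)}$.
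By Lemma~\ref{lem:visible}, the curve $\{t=c\}$ of the chart $(t,u)$ is now $E_c$ for every $c$.
Hence $\T(X,B)=0$.

Assume that there is a bisection $S$.
The connected curve $D-S$ lies over one point $\infty\in\pp^1$ and meets $S$ twice.
Thus, the two branch points $b_1,b_2$ of $S\to\pp^1$ differ from $\infty$.
For $c\neq b_1,b_2$, choose a component $E_c$ of the fiber over $c$ which meets $S$, with $E_\infty\subset D$.
Each $E_c$ has multiplicity one.
A reducible fiber has $K_Y$-degree $-2$, so it contains a $(-1)$-curve other than any prescribed component of multiplicity one.
Therefore, we can contract $Y$ to a Hirzebruch surface $\mathbb F_a$ without contracting any $E_c$.

The image $D'$ of $D$ is the sum of a bisection and the fiber over $\infty$.
A section $C$ with $C^2=-a$ satisfies $2-a=D'\cdot C\geq 1$.
If $a=0$, we perform an elementary transformation at a node of $D'$.
So we may assume that $a=1$, and then $C$ is disjoint from the bisection.
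Contracting $C$, we obtain $\pp^2$ with a conic $Q$ and a transversal line $L$.
The fibration becomes the projection from a point of $L\setminus Q$.
In suitable coordinates on $\pp^2\setminus L$, we have $Q=\{uv=1\}$, the fibration is given by $u+v$, and $\omega=du\wedge dv/(1-uv)$ up to a constant.
The only curves of $\af^2\setminus Q$ that can be exceptional over $X$ are the branch fibers $u+v=\pm2$.

Set
\[
x:=\frac{(1+u)^2}{1-uv}\qquad\text{and}\qquad y:=\frac{2+u+v}{1-uv}.
\]
A direct computation gives $\frac{dx}{x}\wedge\frac{dy}{y}=\frac{du\wedge dv}{1-uv}$ and
\[
1+u=\frac{x+y-1}{y},\qquad 2+u+v=\frac{(x+y-1)^2}{xy},\qquad 1-uv=\frac{(x+y-1)^2}{xy^2}.
\]
So $(x,y)$ is a chart.
It identifies $\Gm^2\setminus\{x+y=1\}$ with $\{(1+u)(2+u+v)(1-uv)\neq0\}$.
The only visible curves that can be exceptional over $X$ are the line $x+y=1$ and the conic $(x+y-1)^2=4xy$.
\end{proof}

\subsection{Del Pezzo surfaces}\label{subsec:dp}
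Throughout this subsection, $(X,B)$ is a nodal pair such that $B$ is irreducible and $X$ is a del Pezzo surface of Picard rank one and degree $d\leq 3$.
We use standard facts on weak del Pezzo surfaces~\cite[Chapter 8]{Dol12} and root systems~\cite{Bou68}.

The surface $Y$ is an iterated blow-up of $\pp^2$ at $r:=9-d$ points.
Let $h,e_1,\dots,e_r$ be the corresponding orthogonal basis of $\Pic(Y)$.
We equip $K_Y^\perp$ with the positive definite form $\langle\alpha,\beta\rangle:=-\alpha\cdot\beta$.
Its vectors of square $2$ form a root system $\Phi$ of type $E_r$, whose Weyl group $W$ acts on $\Pic(Y)$ fixing $K_Y$.
The $(-2)$-curves $\Theta_1,\dots,\Theta_r$ of $Y$ are the $\mu$-exceptional curves.
They are the simple roots of a subsystem $R\subset\Phi$ of full rank.
We put
\[
M_0:=3h-e_1-e_2-e_3=-K_Y+e_4+\dots+e_r.
\]

\begin{lemma}\label{lem:chart-from-M}
Let $M\in W\cdot M_0$ satisfy $M\cdot\Theta_i\geq0$ for all $i$.
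Then there is a chart $\phi$ with $\T(\phi)=\sum_i M\cdot\Theta_i$.
\end{lemma}

\begin{proof}
Call a class $e$ exceptional if $e^2=K_Y\cdot e=-1$.
Exceptional classes are permuted by $W$ and are effective by Riemann--Roch.
Hence $K_Y+M$ and $M$ are effective.
On a smooth del Pezzo surface of degree $d$, the class $M_0$ is nef.
So $M_0$, and therefore $M$, is non-negative on exceptional classes.
It follows that $M$ is non-negative on all negative curves of $Y$, so it is nef.
Note that $M^2=6$ and $M\cdot(K_Y+M)=0$.

Contract $M$-trivial $(-1)$-curves until none is left.
We get a morphism $\sigma\colon Y\to Y'$ to a weak del Pezzo surface with $M=\sigma^*M'$.
Let $\Delta\in|K_{Y'}+M'|$.
Its components are $M'$-trivial, hence negative by the Hodge index theorem, so they are $(-2)$-curves.
Then $\Delta^2=(K_{Y'}+M')\cdot\Delta=0$, which forces $\Delta=0$.
Thus $D':=\sigma_*D\sim M'$ has self-intersection $6$.
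Each contracted curve meets the boundary transversally at a smooth point.
So $D'$ is an irreducible nodal curve, and its node lies on no $\sigma(\Theta_i)$.

Blow up the node of $D'$, and then a node of the resulting boundary.
We obtain a cycle $D_0+D_1+D_2$, where the strict transform $D_0$ of $D'$ is a smooth rational curve with $D_0^2=6-4-1=1$.
The system $|D_0|$ defines a birational morphism to $\pp^2$.
Since $D_0\cdot D_j=1$ for $j=0,1,2$, the boundary maps to three lines, which are not concurrent by log canonicity.
This gives a chart.
Its visible divisors are curves of $Y$, and the push-forward of $\Theta_i$ to $\pp^2$ has degree $D'\cdot\sigma_*\Theta_i=M\cdot\Theta_i$.
\end{proof}

The next proof combines the period point of an anticanonical pair (see~\cite{GHK15c}) with the argument of Borel and de Siebenthal~\cite{BdS49}.

\begin{lemma}\label{lem:contains-A}
The root system $R$ contains a subsystem of type $A_{5-d}$.
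\end{lemma}

\begin{proof}
Let $\chi\colon K_Y^\perp\to\Pic^0(D)\simeq\kk^*$ be the restriction map.
We claim that $R=\Phi\cap\ker\chi$.
Clearly $R\subset\ker\chi$.
If $\alpha\in\Phi\cap\ker\chi$ is not effective, then the sequence
\[
0\to\oo_Y(K_Y+\alpha)\to\oo_Y(\alpha)\to\oo_D\to0
\]
and Serre duality give $h^1(-\alpha)>0$ and $h^2(-\alpha)=0$.
The Euler characteristic of $-\alpha$ is zero, so $-\alpha$ is effective.
An effective root is a sum of $(-2)$-curves, and the claim follows.

As $R$ has full rank, the image of $\chi$ is finite, hence cyclic.
So there is a linear form $\xi\colon K_Y^\perp\to\qq$ with $R=\{\alpha\in\Phi\mid\xi(\alpha)\in\zz\}$.
Up to the affine Weyl group, $\xi$ lies in the closed fundamental alcove.
It is a vertex of the alcove, since $R$ has full rank.
Hence a $W$-conjugate of $R$ contains all the roots of the extended Dynkin diagram, with at most one exception.
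For $d=1,2,3$, this diagram contains a chain with $8,7,5$ vertices, respectively.
In particular, it contains two disjoint chains with $5-d$ vertices, one of which avoids the exception.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\T(X,B)\leq 6-d$.
\end{proposition}

\begin{proof}
The vector $\lambda_0:=-M_0-\frac6dK_Y$ lies in $K_Y^\perp$ and satisfies $\langle\lambda_0,\alpha\rangle=M_0\cdot\alpha$ for $\alpha\in\Phi$.
For the simple roots $h-e_1-e_2-e_3$ and $e_i-e_{i+1}$, it is the fundamental weight of the trivalent vertex $e_3-e_4$.
The coefficient of this vertex in the highest root gives, for all $\alpha\in\Phi$,
\begin{equation}\label{eq:643}
\langle\lambda_0,\alpha\rangle\leq 6,\,4,\,3\quad\text{ for }d=1,\,2,\,3,\text{ respectively.}
\end{equation}
Furthermore, $\lambda_0$ lies in the span of a subsystem of type $A_{5-d}$:
\begin{itemize}
\item for $d=3$, it is the sum of the roots $2h-e_1-\dots-e_6$ and $h-e_4-e_5-e_6$, whose inner product is $1$;
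\item for $d=2$, it is the sum of the roots $2h-e_1-\dots-e_7+e_i$ with $i=1,2,3$, whose pairwise inner products are $1$; and
\item for $d=1$, it equals $2\beta_1+4\beta_2+6\beta_3+3\beta_4$ for the chain of roots
\[
\beta_1=e_2-e_3,\quad \beta_2=e_1-e_2,\quad \beta_3=2h-e_1-\sum_{i=4}^8e_i,\quad \beta_4=h-e_1-e_2-e_3.
\]
In the usual coordinates of $A_4$, this is the vector $(2,2,2,-3,-3)$, of square $30$.
\end{itemize}
The subsystems of type $A_2$ in $E_6$ form a single $W$-orbit, and so do those of type $A_3$ in $E_7$ and those of type $A_4$ in $E_8$~\cite[Table 11]{Dyn52}.
By Lemma~\ref{lem:contains-A}, there is $w\in W$ such that $w$ maps the subsystem above into an irreducible component $R_0$ of $R$.
Composing with an element of the Weyl group of $R_0$, we may assume that $\lambda:=w\lambda_0$ is dominant for $R_0$.
It is orthogonal to the other components of $R$.
Lemma~\ref{lem:chart-from-M}, applied to $wM_0$, gives
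\[
\T(X,B)\leq\langle\lambda,\beta\rangle,
\]
where $\beta$ is the sum of the simple roots of $R_0$.
Since $\beta$ is a root,~\eqref{eq:643} settles the cases $d=2$ and $d=3$.

It remains to exclude $\langle\lambda,\beta\rangle=6$ when $d=1$.
If $R_0=A_m$, then the coordinates of $\lambda$ are $\pm(2,2,2,-3,-3,0,\dots,0)$ up to order, so $\langle\lambda,\beta\rangle\leq5$.
If $R_0=D_m$, then $m\geq5$ and every subsystem of type $A_4$ is standard up to signed permutations.
By dominance, $\lambda=(3,3,2,2,\pm2,0,\dots,0)$.
As $\beta=\varepsilon_1+\varepsilon_{m-1}$, we again get $\langle\lambda,\beta\rangle\leq5$.

Finally, suppose that $R_0$ is of type $E$ and $\langle\lambda,\beta\rangle=6$.
Applying~\eqref{eq:643} to the highest root of $R_0$, we see that $\lambda$ is orthogonal to each simple root whose coefficient in the highest root exceeds one.
So $\lambda$ is a sum of six minuscule fundamental weights of $R_0$.
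There are no such weights in $E_8$.
In $E_7$, the sum has square $36\cdot\frac32=54$.
In $E_6$, it has square $\frac43(a^2+ab+b^2)\geq36$, where $a+b=6$.
This contradicts $\langle\lambda,\lambda\rangle=30$.
\end{proof}

We turn to a lower bound, which comes from Noether's equations for a homaloidal net.

\begin{proposition}\label{prop:lower}
Assume that $d=1$, and let $\kappa$ be the largest diagonal entry of the inverse Cartan matrix of $R$.
Given a chart, let $d_i$ be the degree of $\Theta_i$, with $d_i=0$ if $\Theta_i$ is not visible.
Then
\[
\kappa\,(d_1+\dots+d_8)^2\ \geq\ 30+6\sum_{E\text{ visible}}\ord_E(D)\deg E.
\]
In particular, $\T(X,B)^2\geq30/\kappa$.
\end{proposition}

\begin{proof}
Let $\pi\colon Z\to Y$ be the sequence of blow-ups of the base points of the net defining $Y\dashrightarrow\pp^2$.
Let $m_1,\dots,m_k\geq1$ be their multiplicities and let $s:=\sum m_j$.
Let $H$ be the pull-back to $Z$ of a general line, and put $L:=\pi_*H$ and $\delta:=D\cdot L$.
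The equalities $H^2=1$ and $K_Z\cdot H=-3$ read
\[
L^2=1+\sum m_j^2\qquad\text{and}\qquad\delta=3+s.
\]
There is no base point on $Y\setminus D$.
Indeed, the last exceptional curve over such a point would be a curve on $\pp^2$ with log discrepancy at least $2$.
Hence $L\cdot\Theta_i=d_i$.

The three lines of $\Sigma^2$ are distinct log canonical places of $(Y,D)$.
Such a place is either $D$, or a monomial valuation at the node with coprime positive weights $(a,b)$ on the two branches.
In the second case, $D$ has order $a+b$ along it.
So at least two of the lines are $\pi$-exceptional, which gives $k\geq2$, and
\[
\delta=\pi^*D\cdot H\geq(1+2+3)+\sum_{E\text{ visible}}\ord_E(D)\deg E.
\]
In particular $s\geq3$, and so $\sum_{i<j}m_im_j\geq s-1\geq2$.
The vector $\lambda:=-L-\delta K_Y$ lies in $K_Y^\perp$, and
\[
\langle\lambda,\lambda\rangle=\delta^2-L^2=8+6s+2\sum_{i<j}m_im_j\geq 6\delta-6.
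\]
On the other hand, $\lambda=\sum d_i\varpi_i$, where the $\varpi_i$ are the fundamental weights of $R$.
Since $\langle\varpi_i,\varpi_i\rangle\leq\kappa$, the triangle inequality gives $\langle\lambda,\lambda\rangle\leq\kappa(\sum d_i)^2$.
\end{proof}

\subsection{Log Calabi--Yau surfaces}
In this subsection, we combine the previous results.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:ruled}, we may assume that $(X,B)$ is a nodal pair and that $X$ is a del Pezzo surface of Picard rank one and degree $d$.
If $B$ is reducible, then its components are smooth rational curves of positive self-intersection.
If $B$ is irreducible and $d\geq4$, then blowing up the node gives a smooth boundary component of self-intersection $d-4\geq0$.
In both cases, further blow-ups of nodes produce a smooth rational boundary component of self-intersection zero.
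It defines a $\pp^1$-fibration on the minimal resolution.
The $\mu$-exceptional curves are disjoint from this component, so they are vertical, and Proposition~\ref{prop:ruled} gives $\T(X,B)\leq3$.
In the remaining case, Proposition~\ref{prop:upper} gives $\T(X,B)\leq 5$.

The value $0$ is attained by $(\pp^2,\Sigma^2)$, and the values $1,\dots,5$ are attained in Example~\ref{ex:sharp}.
\end{proof}

\subsection{Higher dimensions}
In this subsection, we prove Theorem~\ref{thm:unbounded}.
We construct a unit on $X\setminus B$ whose generic fiber has a geometric Picard group that is far from being a permutation module.
Comparing Picard groups with permutation modules is a classical obstruction to rationality over non-closed fields; see~\cite{Man86}.
Lemma~\ref{lem:inertia} turns it into an obstruction to boundedness.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Fix an even integer $N=2m\geq4$ with $N-1>c(n,e)$.
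Let $g(t)$ be a general polynomial of degree $N$.
We only need that its $N-1$ critical values and the numbers $g(2)$, $g(-2)$, and $0$ are pairwise distinct.
Let $G(t,z)$ be the homogenization of $g$.

\medskip\noindent
{\em Step 1: We construct the pair.}
Let $X_3\to\pp^1$ be the toric $\pp^2$-bundle with Cox coordinates $t,z,x,y,r$ of bidegrees
\[
(1,0),\quad(1,0),\quad(m,1),\quad(m-1,1),\quad(0,1).
\]
Set
\[
Q:=\{x^2-txy+z^2y^2=G(t,z)r^2\}\qquad\text{and}\qquad B_3:=Q+\{r=0\}+\{z=0\}.
\]
The divisor $B_3$ has bidegree $(2m+1,3)$, so it is anticanonical.
The surface $Q$ is a conic bundle whose discriminant $(t^2-4z^2)G$ has simple zeros, so it is smooth.
Its scheme-theoretic intersections with $\{r=0\}$, $\{z=0\}$, and $\{r=z=0\}$ are a smooth double cover of $\pp^1$ branched at $t=\pm2z$, a smooth conic, and two reduced points, respectively.
Thus, $B_3$ has simple normal crossings and $c(X_3,B_3)=3+2-3=2$.

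Let $(X,B)$ be the product of $(X_3,B_3)$ with $(\pp^{n-3},\Sigma^{n-3})$, where this factor is omitted if $n=3$.
Then
\[
U:=X\setminus B=\{(t,x,y)\in\af^3\mid w\neq0\}\times\Gm^{n-3},\qquad w:=x^2-txy+y^2-g(t).
\]
Conditions (1) and (2) hold.

\medskip\noindent
{\em Step 2: We show that $(X,B)$ is log rational.}
We may assume that $n=3$, so that $\omega=dt\wedge dx\wedge dy/w$.
Consider the quadratic extension $\kk(\tau)/\kk(t)$ given by $t=\tau+\tau^{-1}$.
The norm of $x-\tau y$ is $x^2-txy+y^2$.
Constants are norms, and for $a\in\kk^*$ the norm of $\tau-a$ is $-a(t-a-a^{-1})$.
Hence $g$ is the norm of some $\gamma\in\kk(\tau)$.
Define $\xi$ and $\eta$ by
\[
x-\tau y=\gamma\,(\xi-\tau\eta).
\]
This is a $\kk(t)$-linear substitution of determinant $g$.
It gives $w=g\zeta$, where $\zeta:=\xi^2-t\xi\eta+\eta^2-1$.
We can solve the last equation for $t$, so $\kk(X)=\kk(\zeta,\xi,\eta)$.
Moreover,
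\[
\omega=\frac{dt\wedge d\xi\wedge d\eta}{\zeta}=-\frac{d\zeta}{\zeta}\wedge\frac{d\xi}{\xi}\wedge\frac{d\eta}{\eta}.
\]
Thus, $(\zeta,\xi,\eta)$ is a chart.

\medskip\noindent
{\em Step 3: We compute the Galois action on $\Pic(U_{\bar F})_\qq$, where $F=\kk(w)$.}
The variety $U_{\bar F}$ is the product of a torus with the smooth rational surface
\[
\{x^2-txy+y^2=g(t)+w\}\subset\af^3_{\bar F},
\]
and it has the same Picard group as this surface.
Project the surface to the $t$-line.
The generic fiber is a smooth projective conic with one closed point removed, so its units are constant and its Picard group is finite.
Therefore, $\Pic(U_{\bar F})_\qq$ is the space of vertical divisors modulo fibers.

The reducible fibers lie over $t=\pm2$ and over the roots $\theta_1,\dots,\theta_N$ of $g(t)+w$.
Each consists of two lines.
Write $\theta_i=\tau_i+\tau_i^{-1}$.
The lines over $\theta_i$ are $x=\tau_i^{\pm1}y$, and the lines over $\pm2$ are the components of $(x\mp y)^2=g(\pm2)+w$.
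Choosing one line in each reducible fiber gives a basis
$\varepsilon_1,\dots,\varepsilon_N,\varepsilon_+,\varepsilon_-$ of $\Pic(U_{\bar F})_\qq$.
The Galois group acts on $\varepsilon_1,\dots,\varepsilon_N$ by signed permutations, and on $\varepsilon_+$ and $\varepsilon_-$ by signs.

Let $C\subset\Gm$ be the set of the $N-1$ critical values of $-g$.
At a point $b\in C$, exactly two of the $\theta_i$ come together and none of them specializes to $\pm2$.
So inertia at $b$ acts through the reflection in a vector $\varepsilon_i\pm\varepsilon_j$ and fixes $\varepsilon_+$ and $\varepsilon_-$.
The Galois group of $g(t)+w$ is transitive, and it is generated by the inertia groups over $\af^1$, hence by transpositions.
So it is the symmetric group.
Inertia at $w=-g(2)$ changes the sign of exactly one of $\varepsilon_1,\dots,\varepsilon_N$ and fixes the others.
Thus, every signed permutation of $\varepsilon_1,\dots,\varepsilon_N$ is induced by $\Gal(\bar F/F)$.

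For $b\in C$, let $I_b$ be the normal subgroup generated by all the inertia groups at $b$.
We conclude that $I_b$ acts on $\Pic(U_{\bar F})_\qq$ with image the Weyl group $W(D_N)$, as the sum of the reflection representation and a trivial one.

\medskip\noindent
{\em Step 4: We show that $\T(X,B)>e$.}
Suppose that $\phi$ is a chart with $\T(\phi)\leq e$.
Let $V\subset\Gm^n$ be the complement of the $\phi$-exceptional divisors.
Then $U_\phi$ is an open subset both of $U$ and of $V$, and its complement in $V$ has codimension at least two.
In particular, $w$ is a unit on $V$, and $V_{\bar F}$ is irreducible and rational.
Let $S$ be the set given by Lemma~\ref{lem:inertia}.
As $N-1>c(n,e)$, there is a point $b\in C\setminus S$.

Let $\Xi$ be the finite set of prime divisors of $U_{\bar F}$ that miss $(U_\phi)_{\bar F}$.
There is a Galois equivariant exact sequence
\[
\oo(V_{\bar F})^*/\bar F^*\to\zz^\Xi\to\Pic(U_{\bar F})\to\Pic(V_{\bar F})\to0.
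\]
After tensoring with $\qq$, the group $I_b$ acts trivially on the outer terms, and through a finite quotient on the inner terms.
Hence, the $I_b$-modules $\qq^\Xi$ and $\Pic(U_{\bar F})_\qq$ agree up to trivial summands.
By Step 3, we get a faithful action of $W(D_N)$ on $\Xi$ in which every reflection acts on $\qq^\Xi$ as a reflection, that is, as a transposition.

The reflections in $\varepsilon_1-\varepsilon_2$, $\varepsilon_3-\varepsilon_4$, and $\varepsilon_3+\varepsilon_4$ are distinct and commute.
So they act as three disjoint transpositions.
The reflection in $\varepsilon_2-\varepsilon_3$ commutes with none of them.
However, a transposition cannot meet three disjoint transpositions.
This contradiction proves (3).
\end{proof}

\section{Affine boundedness}

In this section, we prove Theorem~\ref{thm:affine}.
The Brauer classes are attached to components of the discriminant of a conic bundle, as in the work of Artin and Mumford~\cite{AM72}.
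Here the components are doubled.
The conic bundle then has a rational section, and the classes survive on its smooth locus.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $m:=2N+2$.
Consider the weighted projective space with coordinates $t,z,s_1,\dots,s_{n-2}$ of weight $1$, a coordinate $y$ of weight $m-1$, and a coordinate $x$ of weight $m$.
Choose distinct $c_0,\dots,c_N\in\kk^*$ and put
\[
A:=t^2-4z^2,\qquad G_i:=s_1z-c_iA,\qquad G:=G_0\cdots G_N.
\]
Define
\[
X:=\{x^2-txy+z^2y^2=G^2\}\qquad\text{and}\qquad B:=X\cap\{zs_1\cdots s_{n-2}=0\}.
\]

\medskip\noindent
{\em Step 1: We show that $(X,B)$ is log rational.}
The affine cone over $X$ is a hypersurface, fibered in affine conics over the space $\af^n$ of the coordinates of weight one.
The fibers are smooth where $G\neq0$, and they have one singular point where $G=0$ and $A\neq0$.
The locus $\{A=G=0\}$ has codimension two.
So the cone is regular in codimension one, and $X$ is a normal variety.

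Away from one point, $X$ is a hypersurface in the total space of the vector bundle $\oo(m)\oplus\oo(m-1)$ on $\pp^{n-1}$, and its fibers over $\pp^{n-1}$ are curves.
By adjunction, $-K_X$ has degree $n-1$ and $K_X+B\sim0$.
In the affine coordinates $z=1$, the form with divisor $-B$ is
\[
\omega=\frac{dt\wedge dy}{2x-ty}\wedge\frac{ds_1}{s_1}\wedge\dots\wedge\frac{ds_{n-2}}{s_{n-2}}.
\]
Write $g:=G|_{z=1}$, $\xi:=x/g$, and $\eta:=y/g$.
Then
\[
t=\frac{\xi^2+\eta^2-1}{\xi\eta}\qquad\text{and}\qquad
\omega=\frac{d\xi}{\xi}\wedge\frac{d\eta}{\eta}\wedge\frac{ds_1}{s_1}\wedge\dots\wedge\frac{ds_{n-2}}{s_{n-2}}.
\]
So $(\xi,\eta,s_1,\dots,s_{n-2})$ is a chart.

\medskip\noindent
{\em Step 2: We show that $X$ is a klt Fano variety.}
The divisor $B\sim-K_X$ is $\qq$-Cartier and ample.
It suffices to show that no toric valuation $v$ of the chart has a center on $X\setminus B$.
If it has one, then $v(s_j)=0$ for all $j$, and $v(t),v(y)\geq0$.
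Put $(a,b):=(v(\xi),v(\eta))\neq(0,0)$.
The inequality
\[
v(t)=\min\{2a,2b,0\}-a-b\geq0
\]
forces $a=b<0$.
The residue field of $v$ is then $\kk(\xi/\eta,s_1,\dots,s_{n-2})$, and $t$ reduces to $\xi/\eta+\eta/\xi$.
So $v$ is trivial on $\kk(t,s_1,\dots,s_{n-2})$.
This gives $v(y)=v(g)+b=b<0$, a contradiction.

\medskip\noindent
{\em Step 3: We construct the Brauer classes.}
Consider the quaternion classes
\[
\alpha_i:=(A/z^2,\ G_i/G_0)\in\Br(\kk(\pp^{n-1})),\qquad i=1,\dots,N.
\]
Along each component of $\{A=0\}$, the function $G_i/G_0$ restricts to $1$.
Along $\{z=0\}$, it is a unit and $A/z^2$ has even order.
So $\alpha_i$ can only ramify along the irreducible quadrics $\{G_i=0\}$ and $\{G_0=0\}$.
Its residue along each of them is the class of $t^2-4$.
This is not a square, since the function field of each quadric is $\kk(t,s_2,\dots,s_{n-2})$.
Hence $\alpha_1,\dots,\alpha_N$ generate a group $(\zz/2)^N$.
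The generic conic has the rational point $(x,y)=(g,0)$.
Thus, $\kk(X)$ is purely transcendental over $\kk(\pp^{n-1})$, and this group embeds into $\Br(\kk(X))$.

A prime divisor $P$ of $X$ dominates either $\pp^{n-1}$ or a prime divisor of $\pp^{n-1}$.
By functoriality of residues, $\alpha_i$ is unramified along $P$, unless $P$ dominates a quadric $\{G_j=0\}$.
In that case, its residue is a power of the class of $t^2-4$.
But in $\kk(P)$ we have $x^2-txy+y^2=0$ and $y\neq0$, so
\[
t^2-4=\left(\frac{2x-ty}{y}\right)^2.
\]
Therefore, all the residues vanish and $\alpha_i\in\Br(X^{\rm reg})$ by purity.
The last statement of the theorem follows from Lemma~\ref{lem:brauer}.
\end{proof}

\section{Examples and questions}

In this section, we complete the proof of Theorem~\ref{thm:five} and answer the two questions of~\cite[\S 6]{EFM24}.

\begin{example}\label{ex:sharp}
For each $j\in\{1,\dots,5\}$, we construct a pair with $\T(X_j,B_j)=j$.
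Let $C\subset\pp^2$ be a nodal cubic.
We identify $C^{\rm reg}$ with $\Gm$, taking a flex $p$ as the origin.
Let $q\in C^{\rm reg}$ be a point of order $j$, so that $q=p$ when $j=1$.
Blow up three times over $p$ and then five times over $q$, always on the strict transform of $C$.
Let $Y_j$ be the resulting surface, and let $e_1,\dots,e_8$ be the total exceptional classes.
The strict transform $D_j$ of $C$ is an irreducible nodal anticanonical curve with $D_j^2=1$.
Hence $Y_j$ is a weak del Pezzo surface of degree one.

It carries $(-2)$-curves with classes $h-e_1-e_2-e_3$ and $e_i-e_{i+1}$ for $i\in\{1,2,4,5,6,7\}$.
It also carries the $(-2)$-curve $\Gamma_j$ of the following table.
\[
\begin{array}{c|l|c|c}
j&\Gamma_j&R&\kappa\\ \hline
1&e_3-e_4&E_8&30\\
2&h-e_1-e_4-e_5&E_7+A_1&12\\
3&h-e_4-e_5-e_6&E_6+A_2&6\\
4&2h-e_1-e_2-e_4-e_5-e_6-e_7&A_7+A_1&2\\
5&2h-e_1-e_4-e_5-e_6-e_7-e_8&A_4+A_4&6/5
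\end{array}
\]
For $j=2,3,4,5$, this curve comes from the line or conic cutting out $p+2q$, $3q$, $2p+4q$, or $p+5q$ on $C$, respectively.
The two conics are irreducible, since no three of their six points add up to zero.
The eight $(-2)$-curves form the configuration $R$ shown in the table.
Contracting them gives a Gorenstein del Pezzo surface $X_j$ of Picard rank one with a nodal anticanonical curve $B_j\subset X_j^{\rm reg}$.
The pair $(X_j,B_j)$ is crepant birational to $(\pp^2,C)$, which is log rational by~\cite[Proposition 1.3]{GHK15a}.
So we are in the setting of Subsection~\ref{subsec:dp}.

We have $M_0\cdot\Gamma_j=j$, and $M_0$ is orthogonal to the other seven $(-2)$-curves.
Lemma~\ref{lem:chart-from-M} gives $\T(X_j,B_j)\leq j$.
In each row of the table, $(j-1)^2\kappa<30$.
By Proposition~\ref{prop:lower}, we get $\T(X_j,B_j)=j$.
\end{example}

The {\em covering torus exceptional degree} $\T_c(X,B)$ is the least $e$ such that the sets $U_\phi$ with $\T(\phi)\leq e$ divisorially cover $X\setminus B$.
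In~\cite[Question 6.4]{EFM24}, it is asked whether $\T_c$ is bounded in each dimension.

\begin{example}\label{ex:covering}
We show that $\T_c$ is unbounded among surfaces with $\T=1$.
Start from the pair $(X_1,B_1)$ of Example~\ref{ex:sharp}.
Blow up $k$ times over a smooth point of $B_1$, always on the strict transform of $B_1$, and let $(X,B)$ be the log pull-back.
The last exceptional curve $E$ is a canonical place with $\ord_E(D_1)=k$.
The two pairs have the same charts, and the curves of the $E_8$ configuration are still exceptional over $X$.
By~\eqref{eq:mono} and Proposition~\ref{prop:lower}, we have $\T(X,B)=1$.
By the same proposition, every chart $\phi$ in which $E$ is visible satisfies $30\,\T(\phi)^2\geq30+6k$.
Hence $\T_c(X,B)\geq\sqrt{1+k/5}$.
\end{example}

For a pair of cluster type, $\mathcal C(X,B)$ denotes the least number of {\em almost tori} (complements in $\Gm^n$ of closed subsets of codimension at least two) that divisorially cover $X\setminus B$.
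It is at most $2$ on Fano surfaces~\cite[Theorem 1.11]{EFM24}, and~\cite[Question 6.8]{EFM24} asks for a bound on Fano varieties of each dimension.

\begin{example}\label{ex:cluster}
We show that $\mathcal C$ is unbounded on toric Fano threefolds.
Take a lattice polygon with vertices $(a_i,b_i)$, $i=1,\dots,k$, containing the origin in its interior.
Let $X$ be the toric Fano threefold defined by the face fan of the pyramid with vertices $(a_i,b_i,1)$ and $(0,0,-1)$.
Let $E_1,\dots,E_k,E_\infty$ be the invariant divisors, and let $x,y,w$ be the coordinates of the torus.
The form $\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dw}{w-1}$ has divisor $-B$, where $B:=E_\infty+\overline{\{w=1\}}$.
The chart $(xw^{-a_i},yw^{-b_i},w-1)$ embeds $\Gm^3$ into $X\setminus B$, and these $k$ tori divisorially cover $X\setminus B$.

On any almost torus $V$ open in $X\setminus B$, the unit $w-1$ is a constant multiple of a character.
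This character is primitive, because $\kk(w)$ is algebraically closed in $\kk(X)$.
So $V\cap\{w=0\}$ is irreducible, and $V$ meets only one of $E_1,\dots,E_k$.
Thus $\mathcal C(X,B)=k$.
Note that $X$ is not $\qq$-factorial for $k\geq4$.
\end{example}

The obstruction in Theorem~\ref{thm:affine} vanishes on smooth projective rational varieties.
The obstruction in Theorem~\ref{thm:unbounded} only concerns open subsets of $X\setminus B$.
This leaves the following problem open.

\begin{question}\label{q:smooth}
Let $n\geq3$. Are the smooth $n$-dimensional varieties underlying log rational pairs affinely bounded?
\end{question}

\end{document}
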